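\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
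\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Optimal bounds for class groups]{Optimal lower bounds on the $\ell$-rank of ideal class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $\ell$ and an arbitrary extension of number fields $K/F$, we determine how large ramification forces the $\ell$-rank of the class group of $K$ to be. In particular, for every Galois type we find the largest constant $\kappa$ such that $\rk_\ell\Cl(K)\geq\kappa t-O([F:\bQ])$, where $t$ counts the primes of $F$ having a ramification index divisible by $\ell$. This removes the divisibility hypothesis from a theorem of Martin and replaces his constant by the optimal one. When the Galois group is an $\ell$-group, we also find the optimal constant over each fixed base field, including $\bQ$.
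\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix a prime $\ell$. For a number field $K$, write $\rk_\ell\Cl(K)$ for the $\bF_\ell$-dimension of $\Cl(K)/\Cl(K)^\ell$. Ramified primes can force this number to be large, and our purpose is to say exactly how large.

Roquette and Zassenhaus \cite{RZ}, and then Connell and Sussman \cite{CS}, bounded $\rk_\ell\Cl(K)$ from below by counting the primes of a subfield that become $\ell^{\text{th}}$ powers in $K$. More recent bounds include those of Liu for Galois $\ell$-extensions \cite{Liu1} and abelian extensions \cite{Liu2}; see also \cite{Wang}. We start from a theorem of Martin, which counts a larger set of primes.

\begin{notation}
Let $L$ be the normal closure of $K/F$, and put $G=\Gal(L/F)$ and $H=\Gal(L/K)$. As in \cite{Martin}, we call $K/F$ a \emph{$G/H$-extension}, and $t_\ell(K/F)$ is the number of primes of $F$ having some ramification index in $K$ divisible by $\ell$. A pair $G/H$ is always a finite group with a faithful transitive action. We set $M=\bF_\ell[G/H]$ and $m=[G:H]$.
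\end{notation}

Martin calls $G/H$ \emph{$\ell$-divisible} if there are groups $H\leq G_1,\dots,G_\delta\leq G$ such that each element of order $\ell$ outside $H$ has a conjugate that lies in some $G_i$ and has no fixed point on $G_i/H$. The least such $\delta$ is $\delta_\ell(G/H)$.

\begin{theorem}[Martin {\cite[Theorem 1.4]{Martin}}]\label{thm:martin}
If $G/H$ is $\ell$-divisible and $K/F$ is a $G/H$-extension with $t_\ell(K/F)\geq1$, then
\[\rk_\ell\Cl(K)\geq\frac{t_\ell(K/F)}{\delta_\ell(G/H)}-\rk_\ell\cO_K^*+\rk_\ell\cO_F^*-\operatorname{ord}_\ell[K:F].\]
\end{theorem}

We will see that the hypothesis is not necessary for linear growth, and that the constant $1/\delta_\ell$ is sometimes sharp and sometimes far too small. The exact answer is obtained by using all submodules of $M$ in place of the intermediate groups. Let $I_v\leq G_v$ be inertia and decomposition groups at a place $v$ in the absolute Galois group $G_F$, with $I_v=G_v$ if $v$ is infinite.

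\begin{definition}\label{def:beta}
For a submodule $N\subseteq M$, put
\[c_v(N)=\begin{cases}\dim\big(\coker(M^{I_v}\to(M/N)^{I_v})\big)^{G_v}&v\text{ finite},\\ \dim(M/N)^{G_v}-\dim M^{G_v}&v\text{ infinite},\end{cases}\]
and let $\beta_\ell(K/F)=\max_N\sum_vc_v(N)$. A finite extension $F'/F$ is \emph{admissible} for $K/F$ if it is linearly disjoint from $L$, and if the infinite places and the primes ramified in $L$ split completely in $F'$.
\end{definition}

Unramified primes have $c_v(N)=0$, and $N=0$ shows that $\beta_\ell\geq0$. An admissible base change preserves $G/H$ and repeats the local behavior at each ramified or infinite place $[F':F]$ times. Hence
\begin{equation}\label{eq:scale}
\beta_\ell(KF'/F')=[F':F]\,\beta_\ell(K/F).
\end{equation}
Our first theorem says that this local behavior forces the rank $\beta_\ell$ and, asymptotically, no more.

\begin{theorem}\label{thm:1}
Every extension of number fields $K/F$ satisfies $\rk_\ell\Cl(K)\geq\beta_\ell(K/F)-[K:F]+1$. Moreover, as $F'$ ranges over admissible extensions,
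\[\liminf_{[F':F]\to\infty}\frac{\rk_\ell\Cl(KF')}{[F':F]}=\beta_\ell(K/F).\]
\end{theorem}

The inequality comes from the Greenberg--Wiles formula. It is an instance of what Koymans and Smith call the Tamagawa lower bound for a Selmer group \cite[Section 2.1]{KS}, and we claim no novelty for that method; see also \cite[Section 4]{Smith2}. They prove that such bounds are nearly sharp on average in suitable families with a fixed Galois module and varying local conditions. This does not cover class groups of $G/H$-extensions, where the module changes with $K$. The main content of Theorem~\ref{thm:1} is the equality. It requires upper bounds for class groups, with no restriction on $G$, $H$ or $\ell$.

To return to $t_\ell$, we minimize over the ways in which a prime can ramify tamely.

\begin{definition}\label{def:kappa}
Suppose $\ell$ divides $|G|$. A \emph{type} is a pair $\tau=(\sigma,\phi)\in G^2$ such that $\ell$ divides the order of $\sigma$ and $\phi$ normalizes $\langle\sigma\rangle$. Put $c_\tau(N)=\dim\big(\coker(M^\sigma\to(M/N)^\sigma)\big)^\phi$ and
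\[\kappa_\ell(G/H)=\min_\nu\max_N\sum_\tau\nu(\tau)c_\tau(N),\]
where $\nu$ ranges over probability distributions on types.
\end{definition}

This is a finite linear program with integer data, so the minimum is rational and is attained at a rational $\nu$.

\begin{theorem}\label{thm:2}
Let $G/H$ be any pair with $\ell$ dividing $|G|$, and let $\kappa=\kappa_\ell(G/H)$. Every $G/H$-extension satisfies
\[\rk_\ell\Cl(K)\geq\kappa\,t_\ell(K/F)-(2m+\kappa\log_2|G|)[F:\bQ].\]
Conversely, for each $\epsilon>0$ there is a $G/H$-extension with $[F:\bQ]\leq\epsilon\,t_\ell(K/F)$ and $\rk_\ell\Cl(K)\leq(\kappa+\epsilon)t_\ell(K/F)$.
\end{theorem}

So $\kappa$ cannot be increased, whatever multiple of $[F:\bQ]$ is subtracted. In particular $\kappa_\ell\geq1/\delta_\ell$ for $\ell$-divisible pairs. We also obtain the exact replacement for $\ell$-divisibility.

\begin{corollary}
There are constants $a>0$ and $b$ such that $\rk_\ell\Cl(K)\geq a\,t_\ell(K/F)-b[F:\bQ]$ for all $G/H$-extensions if and only if every type $\tau$ has $c_\tau(N)>0$ for some $N$.
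\end{corollary}

The appendix shows that Theorem~\ref{thm:martin} is improved in both range and strength. For each odd $\ell$, infinitely many pairs have $\kappa_\ell\geq1$ although $\ell\nmid m$, which cannot happen for $\ell$-divisible pairs \cite[Proposition 2.3]{Martin}. For example, an extension of degree $10$ with group $A_5$ has
\[\rk_3\Cl(K)\geq t_3(K/F)-[K:\bQ]-9.\]
For Galois extensions, where $\delta_\ell=1$, the constant $\kappa_\ell$ can be arbitrarily large. On the other hand $\kappa_\ell(S_n/S_{n-1})=0$ for all $\ell<n$. For $n=3$ and $\ell=2$ this reflects the bounded average of $2$-torsion in cubic fields \cite{BV}.

The base fields in the converse part of Theorem~\ref{thm:2} have growing degree. One would like to fix $F$. Some types may then be unavailable, so let $\kappa_\ell(G/H,F)$ be defined as above, using only types with $\phi\sigma\phi^{-1}=\sigma^a$ for some $a$ in the image of the cyclotomic character $G_F\to(\bZ/|G|)^*$. Note that $\kappa_\ell(G/H,\bQ)=\kappa_\ell(G/H)$. The following is proved in Section~\ref{sec:3}.

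\begin{theorem}\label{thm:3}
Let $F$ be any number field and $G$ a nontrivial $\ell$-group. As $K$ ranges over $G/H$-extensions of $F$,
\[\liminf_{t_\ell(K/F)\to\infty}\frac{\rk_\ell\Cl(K)}{t_\ell(K/F)}=\kappa_\ell(G/H,F).\]
\end{theorem}

\begin{corollary}\label{cor:tower}
Among fields $K$ obtained from $\bQ$ by a tower of $n$ cyclic extensions of degree $\ell$, the lower limit of $\rk_\ell\Cl(K)/t_\ell(K/\bQ)$ as $t_\ell(K/\bQ)\to\infty$ is $1/n$. Thus the constant in \cite[Corollary 1.5]{Martin} is best possible.
\end{corollary}

For cyclic $\ell$-extensions of $\bQ$, the sharpness of the genus bound is due to Liu \cite{Liu1}. We do not prove Theorem~\ref{thm:3} for general $G$. Over $\bQ$ that statement would include a solution of the inverse Galois problem.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:2}

\begin{notation}
All cocycles and homomorphisms are continuous, and $k$ is a finite field of characteristic $\ell$. The definition of $c_v$ makes sense for submodules $N$ of any finite $k[G_F]$-module $M$. Let $Z_v(N)$ be the space of cocycles $G_v\to N$ whose restriction to $I_v$ is a coboundary in $M$, and let $\cL_v(N)$ be its image in $H^1(G_v,N)$. We write $H^1_{\rm ur}(F,M)$ for the classes that vanish on every $I_v$, and $N^*=\Hom(N,\mu_\ell)$.
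\end{notation}

For $M=\bF_\ell[G/H]$, Shapiro's lemma and class field theory give $H^1_{\rm ur}(F,M)\simeq\Hom(\Cl(K),\bF_\ell)$. We use the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}: given local conditions $\cL_v\subseteq H^1(G_v,N)$, almost all unramified, the Selmer group and its dual satisfy
\begin{equation}\label{eq:GW}
\dim\mathrm{Sel}-\dim\mathrm{Sel}^*=\dim N^{G_F}-\dim(N^*)^{G_F}+\sum_v\big(\dim\cL_v-\dim N^{G_v}\big).
\end{equation}

\begin{lemma}\label{lem:local}
We have $\dim Z_v(N)-\dim N=\dim\cL_v(N)-\dim N^{G_v}=c_v(N)$.
\end{lemma}

\begin{proof}
The first equality holds because the coboundaries form a copy of $N/N^{G_v}$. Let $v$ be finite. Restriction maps $H^1(G_v,N)$ onto $H^1(I_v,N)^{G_v}$, with kernel of dimension $\dim N^{G_v}$. The kernel of $H^1(I_v,N)\to H^1(I_v,M)$ is the cokernel of $M^{I_v}\to(M/N)^{I_v}$, and the claim follows. For infinite $v$, use the exact sequence $0\to N^{G_v}\to M^{G_v}\to(M/N)^{G_v}\to\cL_v(N)\to0$.
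\end{proof}

\begin{lemma}\label{lem:power}
Let $\cN\subseteq M^s$ be a submodule. There are submodules $N_1,\dots,N_s\subseteq M$ with $\dim\cN=\sum_i\dim N_i$ such that, for any finite-dimensional space $Z$ of $M$-valued functions on a set,
\[\dim\{z\in Z^s\text{ with values in }\cN\}\leq\sum_i\dim\{z\in Z\text{ with values in }N_i\}.\]
Consequently, $\sum_vc_v(N)\leq\beta_\ell(K/F)$ for every $k[G]$-submodule $N$ of $k[G/H]$, with dimensions taken over $k$.
\end{lemma}

\begin{proof}
Let $N_i$ consist of the $i^{\text{th}}$ coordinates of those elements of $\cN$ whose earlier coordinates vanish, and filter $Z^s$ in the same way. For the consequence, identify $k[G/H]$ with $\bF_\ell[G/H]^s$, where $s=[k:\bF_\ell]$, take $Z=Z_v(M)$, and use Lemma~\ref{lem:local}.
\end{proof}

\begin{proposition}\label{prop:lower}
For every submodule $N$ of $M=\bF_\ell[G/H]$,
\[\rk_\ell\Cl(K)\geq\sum_vc_v(N)+1-\dim(M/N)^G-\dim(N^*)^{G_F}.\]
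\end{proposition}

\begin{proof}
The Selmer group of the conditions $\cL_v(N)$ maps to $H^1_{\rm ur}(F,M)$. The kernel has dimension at most $\dim(M/N)^G-1+\dim N^G$. Now apply \eqref{eq:GW} and Lemma~\ref{lem:local}.
\end{proof}

This contains Martin's bounds, including their error terms. Take $M/N=\bF_\ell[G/G_1]$, where $G_1\geq H$ has fixed field $K_1$. The finite places then contribute the number of primes of $K_1$ that become $\ell^{\text{th}}$ powers in $K$. The remaining terms add up to $\rk_\ell\cO_{K_1}^*-\rk_\ell\cO_K^*-\rk_\ell\big((K_1^*\cap K^{*\ell})/K_1^{*\ell}\big)$. This is \cite[Lemma 2.2]{Martin} for $K/K_1$, from which Theorems 1.4 and 1.9 of that paper are deduced.

For upper bounds we need characters with one new ramified prime. The next lemma is standard, and is in the spirit of the Gras--Munnier theorem \cite{GM}. Let $\Sigma$ be a finite set of places of $F$ containing those above $\ell$ and $\infty$. Let $V_\Sigma(F)\subseteq F^*/F^{*\ell}$ consist of the classes whose valuations outside $\Sigma$ are divisible by $\ell$. Given $u=(u_v)\in\bigoplus_{v\in\Sigma}\Hom(G_v,\bF_\ell)$, regard $u_v$ as a character of $F_v^*$ and put $\lambda_u(\alpha)=\sum_vu_v(\alpha)$ for $\alpha\in V_\Sigma(F)$.

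\begin{lemma}\label{lem:oneprime}
Let $q\notin\Sigma$ be a prime with $\Nm q\equiv1\bmod\ell$. Suppose the $\ell^{\text{th}}$ power residue symbol at $q$ equals $\lambda_u$ on $V_\Sigma(F)$, under some identification $\mu_\ell\simeq\bF_\ell$. Then some character $G_F\to\bF_\ell$ restricts to $u_v$ for all $v\in\Sigma$ and is ramified outside $\Sigma$ exactly at $q$. Such a $q$ can be chosen to split completely in a given finite Galois extension $E\supseteq F(\mu_\ell)$ of $F$, provided $\lambda_u$ vanishes on the classes that become $\ell^{\text{th}}$ powers in $E$.
\end{lemma}

\begin{proof}
Map $\prod_{v\in\Sigma}F_v^*\times\prod_{v\notin\Sigma}\cO_v^*$ to the id\`ele class group modulo $\ell^{\text{th}}$ powers. Modulo $\ell^{\text{th}}$ powers, the kernel comes from $V_\Sigma(F)$. So $\sum u_v$ minus the residue symbol at $q$ is a character of the image, which is open, and it extends to the whole group. The last assertion follows from Kummer theory and Chebotarev's theorem.
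\end{proof}

The heart of the matter is the following proposition, in which the error does not depend on the class group of $K$. Controlling class groups by auxiliary $\ell$-extensions recalls Ozaki's work \cite{Ozaki}, and the conditions at auxiliary primes in Step 2 are the transverse conditions of Mazur and Rubin \cite{MR}. We let these conditions depend on parameters, and show that generic parameters remove almost all of the excess rank.

\begin{proposition}\label{prop:upper}
Every $K/F$ has an admissible $F'/F$ such that
\[\rk_\ell\Cl(KF')\leq[F':F]\big(\beta_\ell(K/F)+m^2+2m+2\big).\]
\end{proposition}

\begin{proof}
Write $\beta=\beta_\ell(K/F)$. Let $S$ consist of the infinite places and the primes ramified in $L$.

\emph{Step 1: construction of $F'$.} Choose an odd prime $p\geq\rk_\ell\Cl(K)+2m$ not dividing $\ell[L(\mu_\ell):F]$. By the Grunwald--Wang theorem there is a cyclic extension $F_1/F$ of degree $p$ in which $S$ splits completely. Put $E=L(\mu_\ell)F_1$ and $\Delta=\Gal(E/F)=\Gal(L(\mu_\ell)/F)\times C$, where $C\simeq\Gal(F_1/F)$. Choose a finite set $\Sigma\supseteq S$ that contains the primes above $\ell$ and those ramified in $E$, and is so large that $F$ and $E$ have trivial $\Sigma$-class groups.

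Let $\widetilde E$ be the maximal elementary abelian $\ell$-extension of $E$ unramified outside $\Sigma$. Put $A=\Gal(\widetilde E/E)=\Hom(V_\Sigma(E),\mu_\ell)$ and $U=\bigoplus_{w\mid\Sigma}\Hom(G_w,\bF_\ell)$, where $w$ runs over places of $E$. After fixing $\mu_\ell\simeq\bF_\ell$, the map $u\mapsto\lambda_u$ is a $C$-equivariant map $U\to A$. It is onto, since an element of $V_\Sigma(E)$ that is an $\ell^{\text{th}}$ power at all $w\mid\Sigma$ defines an unramified extension split at $\Sigma$, and is therefore trivial. Write $U=U^C\oplus U'$ as a $C$-module, and fix a power $n$ of $\ell$ with $n\geq2m(|U'|+1)$.

Let $\widetilde F=F\big(\mu_n,(\cO_{F,\Sigma}^*)^{1/n}\big)$. If $q\notin\Sigma$ splits completely in $\widetilde F$, then a surjection $(\cO_F/q)^*\to\bZ/n$ kills the $\Sigma$-units. It therefore defines a character $G_F\to\bZ/n$ that is totally ramified at $q$, unramified elsewhere, and trivial on $G_v$ for $v\in\Sigma$. Choose a prime $q_*\notin\Sigma$ that splits completely in $E\widetilde F$, and call its character $\chi_*$.

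Since $p\nmid[L\widetilde F:F]$, the group $C$ acts trivially on $\Gal(E\widetilde F/E)$. So $\lambda_u$ is trivial on $\widetilde E\cap E\widetilde F$ for $u\in U'$. Also, $\widetilde E\widetilde F$ is unramified at $q_*$. By Chebotarev's theorem we can choose distinct primes $q_u\notin\Sigma\cup\{q_*\}$, for $u\in U'$, that split completely in $E\widetilde F$ and have Frobenius elements $\phi_u$ with
\[\phi_u|_{\widetilde E}=\lambda_u,\qquad\chi_*(\phi_u)=1.\]
Let $\chi_u$ be the character attached to $q_u$, and let $Q$ consist of $q_*$ and the $q_u$. Together, $\chi_*$ and the $\chi_u$ cut out a field $F_2$ with group $\Gamma=(\bZ/n)^Q$. Every nontrivial subextension of $F_2$ ramifies in $Q$, so $F'=F_1F_2$ is admissible of degree $p|\Gamma|$.

Let $k$ contain the $p^{\text{th}}$ roots of unity; we will enlarge it freely. For $\psi:C\to k^*$, put $M_\psi=k[G/H]\otimes\psi$. By Shapiro's lemma,
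\begin{equation}\label{eq:sum}
\rk_\ell\Cl(KF')=\sum_\psi\dim H^1_{\rm ur}(F,M_\psi\otimes k[\Gamma]).
\end{equation}

\emph{Step 2: descent to $F$.} For $a=(a_u)\in k^{U'}$, let $\chi_a=\chi_*+\sum_ua_u\chi_u:G_F\to k$, and assume $\chi_a(\phi_u)\neq0$ for all $u$. Let $\cS_a(\psi)$ be the space of cocycles $G_F\to M_\psi$ that are coboundaries on $I_v$ for all $v\notin Q$, and that restrict to an element of $M_\psi\otimes\chi_a$ on $G_q$ for all $q\in Q$. We claim that
\begin{equation}\label{eq:descent}
\dim H^1_{\rm ur}(F,M_\psi\otimes k[\Gamma])\leq|\Gamma|\big(\dim\cS_a(\psi)+1\big).
\end{equation}

For a $k[\Gamma]$-module $W$, let $\cZ(W)$ be the space of cocycles $G_F\to M_\psi\otimes W$ that are coboundaries on $I_v$ for all $v\notin Q$. These $I_v$ act trivially on $W$, so $\cZ$ is left exact. Let $\gamma_*,\gamma_u$ be the standard generators of $\Gamma$, and put $T=\gamma_*-1$ and $T_u=\gamma_u-1-a_uT$. Then $k[\Gamma]=k[T,(T_u)]/(T^n,(T_u^n))$. This module has a filtration with $|\Gamma|/n$ quotients isomorphic to $B=k[T]/(T^n)$, on which $g\in G_F$ acts as $1+\chi_a(g)T$ modulo $T^2$. So the left side of \eqref{eq:descent} is at most $(|\Gamma|/n)\dim\cZ(B)$.

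For $q\in Q$, the group $G_q$ acts trivially on $M_\psi$ and $\mu_\ell$, while $\chi_a$ is nonzero on it. The local Euler characteristic formula gives $\dim H^1(G_q,M_\psi\otimes B)=2m$. Hence the $B$-submodule $\cZ_0\subseteq\cZ(B)$ of cocycles that are coboundaries on all these $G_q$ has codimension at most $2m|Q|\leq n$.

An element of $\cZ_0$ killed by $T$ has the form $xT^{n-1}$ with $x\in\cZ(k)$. On $G_q$ it is the coboundary of some $b$. Some $g-1$ acts as a unit times $T$, so $b$ is divisible by $T^{n-2}$, and therefore $x|_{G_q}\in M_\psi\otimes\chi_a$. Thus $x\in\cS_a(\psi)$. This gives $\dim\cZ_0\leq n\dim\cS_a(\psi)$ and proves \eqref{eq:descent}.

For $\psi=1$, take $a=0$. Elements of $\cS_0(1)$ are unramified away from $q_*$. Ramification at $q_*$ and coboundaries each account for at most $m$ dimensions, so $\dim\cS_0(1)\leq\rk_\ell\Cl(K)+2m\leq p$. By \eqref{eq:sum} and \eqref{eq:descent}, it remains to find, for each $\psi\neq1$, some $a$ with
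\begin{equation}\label{eq:goal}
\dim\cS_a(\psi)\leq\beta+m^2+2m.
\end{equation}

\emph{Step 3: a space of perturbations.} Fix $\psi\neq1$, and write $M$ for $M_\psi$ in the rest of the proof. Let $N\subseteq M$ be a submodule. The central subgroup $C$ acts on $N$ and $N^*$ by nontrivial characters, so both have trivial $\Delta$-cohomology in all degrees. The group of classes in $H^1(F,N)$ unramified outside $\Sigma$ is therefore $X(N)=\Hom_\Delta(A,N)$, and likewise for $N^*$. Put
\[Y(N)=\bigoplus_{v\in\Sigma}H^1(G_v,N)/\cL_v(N)\subseteq Y(M),\]
and let $\Phi:X(M)\to Y(M)$ be localization. For $u\in U$ and $b\in N$, let $u\cdot b\in Y(N)$ be the corestriction of $u\otimes b\in\bigoplus_{w\mid\Sigma}H^1(G_w,N)$. Write $U\cdot N$ for the span of these elements. We claim that
\begin{equation}\label{eq:index}
\Phi X(N)+U\cdot N=Y(N),\qquad\dim X(N)-\dim Y(N)\leq\beta.
\end{equation}

An element of $X(N^*)$ that vanishes on all $G_w$ with $w\mid\Sigma$ is zero, because the $\Sigma$-class group of $E$ is trivial. By Poitou--Tate duality, the annihilator of $X(N)$ in $\bigoplus_\Sigma H^1(G_v,N^*)$ is the image of $X(N^*)$. Corestriction is adjoint to restriction, so the first claim follows.

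The same vanishing shows that the dual Selmer group is zero when no conditions are imposed at $\Sigma$. So \eqref{eq:GW} and Lemma~\ref{lem:local} give $\dim X(N)-\dim Y(N)=\sum_{v\in\Sigma}c_v(N)$. For $v\in S$, the character $\psi$ is trivial on $G_v$. For $v\notin S$, the group $I_v$ acts on $M$ by scalars and $c_v(N)=0$. So the sum is the corresponding sum for $N\otimes\psi^{-1}\subseteq k[G/H]$, which is at most $\beta$ by Lemma~\ref{lem:power}.

Let $\Theta\subseteq\Hom_k(X(M),Y(M))$ be the span of the maps $x\mapsto u\cdot x(g)$, for $u\in U$ and $g\in A$. Choose $\theta\in\Theta$ uniformly at random. If the values of $x\in X(M)$ span $N$, then $N$ is a submodule and $\theta(x)$ is uniform in $U\cdot N$. By \eqref{eq:index}, the expected size of $\ker(\Phi+\theta)$ is at most
\[\sum_N\frac{\#\{x\in X(N):\Phi x\in U\cdot N\}}{|U\cdot N|}=\sum_N\frac{|X(N)|}{|Y(N)|}\leq|k|^{m^2+\beta}.\]
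Therefore
\begin{equation}\label{eq:generic}
\dim\ker(\Phi+\theta)\leq\beta+m^2
\end{equation}
for some $\theta$, and hence for all $\theta$ in a nonempty Zariski open subset of $\Theta\otimes\overline k$.

\emph{Step 4: realizing a generic perturbation.} Let $\fq_u$ be the prime of $E$ determined by $G_{q_u}$. Lemma~\ref{lem:oneprime} gives a character $\eta_u:G_E\to\bF_\ell$ with components $u$ above $\Sigma$, ramified elsewhere exactly at $\fq_u$. Choose $\sigma_u\in I_{q_u}$ with $\eta_u(\sigma_u)=1$. For $b\in M$, let $\xi_u(b)\in H^1(F,M)$ be the corestriction of $\eta_u\otimes b$. Its localization in $Y(M)$ is $u\cdot b$, and on $G_E$ it is given by
\begin{equation}\label{eq:cor}
g\longmapsto\sum_{s\in\Delta}\eta_u(s^{-1}gs)\,sb.
\end{equation}
So $\xi_u(b)$ is unramified outside $\Sigma\cup\{q_u\}$ and takes the value $b$ at $\sigma_u$. Also $\xi_{u'}(b)(\phi_u)=R_{uu'}b$ for a matrix $R$ over $\bF_\ell[\Delta]$.

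Take a cocycle in $\cS_a(\psi)$ that is unramified at $q_*$. Its class is uniquely $x+\sum_u\xi_u(b_u)$ with $x\in X(M)$. The condition at $q_u$ says that
\[b_u=z_u\Big(x(\lambda_u)+\sum_{u'}R_{uu'}b_{u'}\Big),\qquad z_u=\frac{\chi_a(\sigma_u)}{\chi_a(\phi_u)}=\frac{a_u\chi_u(\sigma_u)}{1+\sum_{u'}a_{u'}\chi_{u'}(\phi_u)}.\]
Let $z$ be the diagonal matrix of the $z_u$. Suppose $1-zR$ is invertible over $k[\Delta]$, and put $P=(1-zR)^{-1}z$. Then $x$ determines the $b_u$, and the conditions at $\Sigma$ become
\[(\Phi+\theta_a)x=0,\qquad\theta_a(x)=\sum_{u,u'}u\cdot P_{uu'}x(\lambda_{u'}).\]
Since $x$ is $\Delta$-equivariant, $\theta_a\in\Theta$. Allowing again for $q_*$ and coboundaries, we obtain $\dim\cS_a(\psi)\leq\dim\ker(\Phi+\theta_a)+2m$.

Now $a\mapsto\theta_a$ is a rational map, regular at $a=0$. Let $\langle u,u'\rangle\in\Theta$ denote $x\mapsto u\cdot x(\lambda_{u'})$, extended $k$-bilinearly to $U\otimes k$. These elements span $\Theta$. The partial derivatives of $\theta_a$ at $0$ are nonzero multiples of the $\langle u,u\rangle$ with $u\in U'$. By polarization, their span contains $\langle u,u'\rangle+\langle u',u\rangle$ for all $u,u'\in U'\otimes k$.

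For $c\in C$ we have $(cu)\cdot(cb)=u\cdot b$ and $x(\lambda_{cu'})=\psi(c)x(\lambda_{u'})$. Hence $\langle u,u'\rangle$ depends only on the $\psi^{-1}$-component of $u$ and the $\psi$-component of $u'$. Take $u$ and $u'$ in these two eigenspaces, which lie in $U'\otimes k$. As $p$ is odd, $\psi\neq\psi^{-1}$, and so $\langle u',u\rangle=0$. Thus the partial derivatives span $\Theta$, and $a\mapsto\theta_a$ is dominant. After enlarging $k$, we can choose $a$ such that all $\chi_a(\phi_u)$ are nonzero, $1-zR$ is invertible, and $\theta_a$ satisfies \eqref{eq:generic}. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The inequality follows from Proposition~\ref{prop:lower}, since $\dim(M/N)^G+\dim(N^*)^{G_F}\leq m$. With \eqref{eq:scale}, it shows that the lower limit is at least $\beta_\ell(K/F)$. For the reverse, use Grunwald--Wang to choose an admissible $F_0/F$ of large prime degree, and apply Proposition~\ref{prop:upper} to $KF_0/F_0$. The resulting $F'$ is admissible for $K/F$, and \eqref{eq:scale} gives
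\[\frac{\rk_\ell\Cl(KF')}{[F':F]}\leq\beta_\ell(K/F)+\frac{m^2+2m+2}{[F_0:F]}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
A prime $v\nmid|G|$ counted by $t_\ell$ has a type $\tau$, given by an inertia generator and a Frobenius element, and $c_v=c_\tau$. At most $[F:\bQ]\log_2|G|$ primes divide $|G|$. All finite places have $c_v\geq0$, and the infinite places contribute at least $-m[F:\bQ]$ in total. So the inequality follows from Theorem~\ref{thm:1} and the definition of $\kappa$.

For the converse, let $g=|G|$ and embed $G$ in $S_g$. Let $\nu$ be a rational optimal distribution. Choose $t$ rational primes $p\nmid g$ and assign types $(\sigma,\phi)$ to them, in the proportions $\nu$, so that $\phi\sigma\phi^{-1}=\sigma^p$. This is possible for arbitrarily large $t$ by Dirichlet's theorem. Each type defines a tame homomorphism $G_{\bQ_p}\to G\leq S_g$. By weak approximation and Krasner's lemma, some $S_g$-extension $L_0/\bQ$ induces all of these up to conjugacy. Then $F_0=L_0^G$ has a prime above each $p$ with the assigned type in $L_0/F_0$.

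In the same way, choose $F/F_0$ of degree $g$ such that these $t$ primes split completely, such that $F\otimes_{F_0}F_{0,v}\simeq L_0\otimes_{F_0}F_{0,v}$ at every other prime $v$ ramified in $L_0/F_0$, and such that some prime unramified in $L_0$ is totally ramified in $F$. Then $K=(L_0)^HF$ is a $G/H$-extension of $F$, and $[F:\bQ]=g!$. It has exactly $gt$ ramified primes, whose types have the proportions $\nu$.

At infinite places $c_v\leq0$, because invariants and coinvariants of a cyclic group have equal dimension. So $\beta_\ell(K/F)\leq\kappa gt$. An admissible base change multiplies $t_\ell(K/F)$ and $[F:\bQ]$ by the same factor. Taking $t$ large and applying Theorem~\ref{thm:1} completes the proof.
\end{proof}

\section{Fixed base fields}\label{sec:3}

In this section $F$ is fixed, $G$ is a nontrivial $\ell$-group, $e=|G|$, and $\omega:G_F\to(\bZ/e)^*$ is the cyclotomic character. The auxiliary notation in the proof of Proposition~\ref{prop:upper} is no longer in force.

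We will bound the class rank by the nullity of a matrix of linking numbers between ramified primes. The difficulty is that these linking numbers live in the field being constructed. We therefore first build an auxiliary field, then choose primes with random linking numbers in it, and finally pass to a whole grid of $G$-extensions ramified at those primes. The last step changes the linking numbers in an uncontrolled way, but by too little to spoil every point of the grid.

The first lemma is a form of the Scholz--Reichardt method combined with Shafarevich's shrinking process; see \cite[Section IX.6]{NSW}. We give a proof because we need a bound on the number of extra ramified primes.

\begin{lemma}\label{lem:embed}
Let $\Pi$ be a finite group of exponent dividing $e$, with a normal subgroup $\Pi^-$. Let $\rho^0:G_F\to\Pi$ be unramified outside a finite set $\Sigma$ containing the places above $\ell$ and $\infty$. There are integers $n$ and $C$ with the following property. Let $S_1,\dots,S_n$ be disjoint finite sets of primes $v\notin\Sigma$ with $\rho^0(G_v)=1$, and let homomorphisms $\rho_v:G_v\to\Pi^-$ be given at these primes. Then there are a union $S=\bigcup_{i\in W}S_i$ with $W\neq\emptyset$ and a homomorphism $\rho:G_F\to\Pi$ such that:
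\begin{enumerate}[label=(\alph*)]
\item $\rho\equiv\rho^0\bmod\Pi^-$, and $\rho|_{G_v}$ equals $\rho^0|_{G_v}$ for $v\in\Sigma$ and $\rho_v$ for $v\in S$;
\item at most $C$ primes $q\notin\Sigma\cup S$ ramify, and each has $\Nm q\equiv1\bmod e$ and $\rho(G_q)$ cyclic;
\item the images of the inertia groups outside $\Sigma$ generate $\Pi^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the length of a shortest series of normal subgroups of $\Pi$, from $\Pi^-$ to $1$, whose factors are central and elementary abelian. If $\Pi^-=1$, take $\rho=\rho^0$. Otherwise let $Z\simeq\bF_\ell^d$ be the last nontrivial term. We add $|\Pi^-|$ primes as in (b) to each $S_i$, with suitable $\rho_v$, so that the groups $\rho_v(I_v)$ for $v\in S_i$ generate $\Pi^-$. This only changes $C$, and it makes (c) a consequence of (a).

Let $n_1$ be large. Let $\widetilde\Pi$ be the group of maps $\{0,1\}^{n_1}\to\Pi$ generated by the constants and the maps $x\mapsto g^{x_i}$ with $g\in\Pi^-$. In $\bF_\ell[\Pi]$ we have $g^{x_i}=1+x_i(g-1)$, and the $|\Pi|^{\text{th}}$ power of the augmentation ideal vanishes. Hence
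\begin{equation}\label{eq:poly}
x\mapsto f(w(x))\text{ is a polynomial of degree less than }|\Pi|
\end{equation}
for all $w\in\widetilde\Pi$ and all functions $f:\Pi\to\bF_\ell$. Let $\widetilde\Pi^-$ be the kernel of evaluation at $0$. Its elements take values in $\Pi^-$. Let $\widetilde Z$ consist of those with values in $Z$.

The induction hypothesis applies to $\widetilde\Pi/\widetilde Z$, its subgroup $\widetilde\Pi^-/\widetilde Z$, and the constant map $\rho^0$. Let $n_2$ be the number of sets it requires. Put $n=n_1n_2$ and index our sets as $S_{ij}$. Use the sets $\bigcup_iS_{ij}$, with the local homomorphism $\rho_v^{x_i}$ at $v\in S_{ij}$. We obtain a nonempty set $W_2$ of indices $j$ and a homomorphism $G_F\to\widetilde\Pi/\widetilde Z$.

Choose local lifts to $\widetilde\Pi$ as follows. Take $\rho^0$ at $\Sigma$, and $\rho_v^{x_i}$ at $v\in S_{ij}$ for $j\in W_2$. At a prime $q$ as in (b), take a lift with cyclic image, which exists because $G_q^{\rm ab}/e\simeq(\bZ/e)^2$. Elsewhere take an unramified lift. The map $H^2(F,\bF_\ell)\to\prod_vH^2(G_v,\bF_\ell)$ is injective, so there is a global lift $\widetilde\rho$. Let $\Sigma'$ be a finite set containing the places just specified and those ramified in $\widetilde\rho$. At $v\in\Sigma'$, the chosen lift is $\widetilde\rho$ times a character $G_v\to\widetilde Z$. Evaluating these characters at $x$ and taking coordinates in $Z$ gives
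\[u^1(x),\dots,u^d(x)\in\bigoplus_{v\in\Sigma'}\Hom(G_v,\bF_\ell),\qquad u^i(0)=0.\]

Let $\widetilde\rho_x$ be the evaluation of $\widetilde\rho$ at $x$. The image $\Delta_x$ of $(\widetilde\rho_x,\omega)$ lies in $\Delta=\Pi^-\cdot(\rho^0,\omega)(G_F)\leq\Pi\times(\bZ/e)^*$. For $x\neq0$, our assumption on inertia gives $\Delta_xZ=\Delta$. Then $\Delta_x$ is a direct factor of $\Delta$, so each of its characters extends to $\Delta$. For $\alpha\in\Hom(\Delta,\bF_\ell)$, put $\alpha(x)=\alpha\circ(\widetilde\rho_x,\omega)$.

If $\mu_\ell\not\subset F$, fix any $x\neq0$. If $\mu_\ell\subset F$, let $\langle\ ,\ \rangle$ be the sum of the local cup product pairings over $\Sigma'$, and choose $x\neq0$ such that
\begin{equation}\label{eq:CW}
\langle u^i(x),u^j(x)\rangle=\langle u^i(x),\alpha(x)\rangle=0\quad\text{for all }i,j,\alpha.
\end{equation}
By \eqref{eq:poly} these equations have degree less than $2|\Pi|$, and $x=0$ is a solution. Their number is bounded independently of $n_1$ and the $S_{ij}$. So for large $n_1$, such an $x$ exists by the Chevalley--Warning theorem, after substituting $x_i=y_i^{\ell-1}$.

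We now construct characters $\chi^1,\dots,\chi^d:G_F\to\bF_\ell$ in turn. The character $\chi^i$ is to equal $u^i(x)$ at $\Sigma'$, to vanish at $q_1,\dots,q_{i-1}$, and to ramify outside $\Sigma'$ at exactly one new prime $q_i$. This prime is to split completely in the field $E_i$ cut out by $\widetilde\rho_x,\omega,\chi^1,\dots,\chi^{i-1}$. We check the proviso in Lemma~\ref{lem:oneprime}. If $\mu_\ell\not\subset F$, no nontrivial class becomes an $\ell^{\text{th}}$ power in the nilpotent extension $E_i$. If $\mu_\ell\subset F$, such classes correspond to characters of $\Gal(E_i/F)=\Delta_x\times\bF_\ell^{i-1}$. These are combinations of the $\alpha(x)$ and the $\chi^j$ with $j<i$, so \eqref{eq:CW} applies.

Finally put $\rho=\widetilde\rho_x\cdot(\chi^1,\dots,\chi^d)$ and $W=\{(i,j):x_i=1,\ j\in W_2\}$. At $\Sigma'$, the map $\rho$ is the evaluation at $x$ of the chosen local lifts. At $q_i$ its image is cyclic. This proves (a) and (b), with $d$ further primes.
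\end{proof}

For a matrix $b$ over a group ring, or over a ring of functions with values in one, we say $b$ is \emph{Hermitian} if $b_{ii}=0$ and $b_{ji}=\overline{b_{ij}}$, where the bar inverts group elements.

\begin{lemma}\label{lem:link}
Let $E/F$ be Galois with group a finite $\ell$-group $\Pi$, and suppose $E\cap F(\mu_e)=F$. Let $\Sigma$ be a finite set containing the places above $\ell$ and $\infty$ and the ramified primes, such that $E$ has trivial $\Sigma$-class group. Let $a_1,\dots,a_t\in\omega(G_F)$ be $1$ modulo $\ell$. There is a set $\cE\subseteq\Mat_t(\bF_\ell[\Pi])$ with $\log|\cE|=O_{E,\Sigma}(t)$ such that, for every Hermitian $b\in\Mat_t(\bF_\ell[\Pi])$, we can find
\begin{itemize}
\item distinct primes $p_i\notin\Sigma$, split completely in $E$, with $\Nm p_i\equiv a_i\bmod e$,
\item Frobenius elements $\phi_i\in G_{p_i}$, and elements $\sigma_i\in I_{p_i}$ generating its maximal pro-$\ell$ quotient,
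\item cocycles $\xi_j:G_F\to\bF_\ell[\Pi]$ unramified outside $\Sigma\cup\{p_j\}$,
\end{itemize}
such that $(\xi_j(\sigma_i))_{ij}$ is the identity matrix and $(\xi_j(\phi_i))_{ij}\in b+\cE$.
\end{lemma}

\begin{proof}
We choose in turn primes $\fp_i\mid p_i$ of $E$, and characters $\eta_i:G_E\to\bF_\ell$ ramified outside $\Sigma$ exactly at $\fp_i$. Choose $\sigma_i$ with $\eta_i(\sigma_i)=1$, and let $\xi_i$ represent the corestriction of $\eta_i\otimes1$. As in \eqref{eq:cor}, $\xi_j(g)=\sum_{s\in\Pi}\eta_j(s^{-1}gs)s$ for $g\in G_E$. This gives the condition on $\xi_j(\sigma_i)$.

The conjugates of $\eta_1,\dots,\eta_{i-1}$ ramify at distinct primes outside $\Sigma$. They are therefore independent, and the field $E'$ that they cut out is linearly disjoint from $E(\mu_e)$ over $E$. By Chebotarev's theorem we can choose $\fp_i$ with the required norm and with $\xi_j(\phi_i)=b_{ij}$ for all $j<i$.

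Suppose $\mu_\ell\not\subset F$, so that $\mu_\ell\not\subset E$. No nontrivial class of $E^*/E^{*\ell}$ becomes an $\ell^{\text{th}}$ power in the abelian extension $E'(\mu_e)$. So we can also prescribe the residue symbol at $\fp_i$ on any finite group of such classes. By Lemma~\ref{lem:oneprime}, we can then take $\eta_i$ to have any given unramified components above $p_1,\dots,p_{i-1}$. We choose these so that $\xi_i(\phi_j)=b_{ji}$, and let $\cE$ be the set of diagonal matrices.

Suppose $\mu_\ell\subset F$. Let $\eta_i$ be the Kummer character of a generator $\varpi_i$ of $\fp_i\cO_{E,\Sigma}$. For $i\neq j$, the coefficient of $s$ in $\xi_j(\phi_i)$ is the residue symbol $(s\varpi_j/\fp_i)$, written additively. The coefficient of $s^{-1}$ in $\xi_i(\phi_j)$ is $(\varpi_i/s\fp_j)$. By Hilbert reciprocity, their difference depends only on $s$ and the images of $\varpi_i$ and $\varpi_j$ in the finite group $\prod_{w\mid\Sigma}E_w^*/E_w^{*\ell}$. So $(\xi_j(\phi_i))-b$ is determined by its diagonal and these $t$ images, which leaves $\exp(O(t))$ possibilities.
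\end{proof}

We next set up the grid. Using a grid on which the uncontrolled terms depend on fewer coordinates is an idea that we take from Smith \cite{Smith1}.

\begin{notation}\label{not:grid}
Let $J$ be the augmentation ideal of $R=\bF_\ell[G]$, and choose $h$ with $J^{h+1}=0$. Fix $\epsilon>0$ and an integer $r>2^h(h+1)|G|/\epsilon^2$, and put $Y=\{1,\dots,r\}^h$. Let $\cR$ be the span of the functions $Y\to J^j$ that depend on at most $j$ coordinates, for $j\geq0$. Let $\cI$ be the span of the functions $Y\to J^j$ that depend on at most $j-1$ coordinates, for $j\geq1$. Then $\cR$ is a ring and $\cI$ is a two-sided ideal.

A \emph{random grid matrix} is a Hermitian $b\in\Mat_t(\cR)$ of the form
\[b(y)=\sum_{j=0}^hB_j(y_1,\dots,y_j),\]
where all the values of all the $B_j$ are independent, and those of $B_j$ are uniform among Hermitian matrices with entries in $J^j$.
\end{notation}

\begin{lemma}\label{lem:random}
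Given subspaces $Z_1,\dots,Z_t\subseteq M^2$, put $\beta=\max_N\sum_i(\dim(Z_i\cap N^2)-\dim N)$. For $a\in\Mat_t(R)$, let $\Sol(a)$ be the space of $(x_i,f_i)_i\in\prod_iZ_i$ with $f=ax$. Let $\cE\subseteq\Mat_t(\cR)$ satisfy $\log|\cE|=O(t)$. With probability tending to $1$ as $t\to\infty$, a random grid matrix $b$ has the following property. For every $a\in b+\cE+\Mat_t(\cI)$, there is $y\in Y$ with
\[\dim\Sol(a(y))\leq\beta+(2m^2+h+1)\lceil\epsilon t\rceil.\]
\end{lemma}

\begin{proof}
Put $s=\lceil\epsilon t\rceil$. For $z=(x_i,f_i)_i\in\prod_iZ_i^s$, let $\cN_z\subseteq M^s$ be the submodule generated by the $x_i$. For $a\in\Mat_t(R)$, define
\[\Psi_j(a)=\sum_{z\,:\,f\equiv ax\bmod J^j\cN_z}|J^j\cN_z|^{ms-t}.\]
This depends only on $a$ modulo $J^j$, and $\Psi_{h+1}(a)=|\Sol(a)|^s$. There are at most $\ell^{m^2s^2}$ submodules of $M^s$, so Lemma~\ref{lem:power} gives
\begin{equation}\label{eq:psi0}
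\Psi_0\leq\sum_{\cN}|\cN|^{ms-t}\prod_i|Z_i^s\cap\cN^2|\leq\ell^{s\beta+2m^2s^2}.
\end{equation}

Let $B$ be a uniform Hermitian matrix with entries in $J^j$. We claim that the expectation of $\Psi_{j+1}(a+B)$ is at most $\Psi_j(a)$. Only those $z$ that occur in $\Psi_j(a)$ can contribute. For such a $z$, choose a set $W$ of at most $ms$ indices such that the $x_w$ with $w\in W$ generate $\cN_z$. The entries $B_{iw}$ with $i\notin W$ and $w\in W$ are independent, and are independent of the entries with neither index in $W$. So the $(Bx)_i$ with $i\notin W$ are independent and uniform in $J^j\cN_z$. Thus $z$ contributes with probability at most $|J^j\cN_z/J^{j+1}\cN_z|^{ms-t}$, which proves the claim.

For $a\in\Mat_t(\cR)$, say that $y$ \emph{fails at level $j$} if $\Psi_{j+1}(a(y))>\ell^{s^2}\Psi_j(a(y))$. This depends only on $a(y)$ modulo $J^{j+1}$. Write $a=b+a'+a''$ with $a'\in\cE$ and $a''\in\Mat_t(\cI)$. Condition on $B_0,\dots,B_{j-1}$, and fix $a'$, the reduction of $a''$ modulo $J^{j+1}$, and $y_{j+1},\dots,y_h$. The $r^j$ remaining choices of $y$ fail at level $j$ independently. By the claim and Markov's inequality, each fails with probability at most $\ell^{-s^2}$. So a proportion of at least $1/(h+1)$ of them fails with probability at most $2^{r^j}\ell^{-s^2r^j/(h+1)}$.

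Modulo $J^{j+1}$, an element of $\cI$ is a sum of functions of at most $j-1$ coordinates, and it is zero if $j=0$. So there are at most $\ell^{2^h|G|r^{j-1}t^2}$ reductions of $a''$. By a union bound, the probability that some $a$ fails at level $j$ on a proportion of at least $1/(h+1)$ of $Y$ is at most
\[r^h\,|\cE|\,2^{r^j}\,\ell^{\,t^2r^{j-1}(2^h|G|-\epsilon^2r/(h+1))}.\]
This tends to $0$ by the choice of $r$. Outside these $h+1$ events, every $a$ has a point $y$ that fails at no level. For that point, $|\Sol(a(y))|^s\leq\ell^{(h+1)s^2}\Psi_0$, and \eqref{eq:psi0} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Put $\kappa=\kappa_\ell(G/H,F)$. At a prime $v\nmid\ell$, the type satisfies $\phi\sigma\phi^{-1}=\sigma^{\Nm v}$. So the lower limit is at least $\kappa$, exactly as in Theorem~\ref{thm:2}.

For the reverse, use Notation~\ref{not:grid}. Let $\Pi$ be the group of functions $Y\to G$ that lie in $\cR$, and let $\Pi^-=\Pi\cap(1+\cI)$. This normal subgroup contains the constant functions $G$. The natural map $\bF_\ell[\Pi]\to\cR$ is onto. Indeed, $\Pi$ contains every $G$-valued function $\gamma$ of one coordinate, and $\cR$ is spanned by $1$ and the products of such elements $\gamma-1$.

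Apply Lemma~\ref{lem:embed} to the trivial homomorphism, with normal subgroup $\Pi$ and empty sets $S_i$. We obtain a surjection $\rho^0:G_F\to\Pi$. By (c), its field $E$ satisfies $E\cap F(\mu_e)=F$. Choose $\Sigma$ as in Lemma~\ref{lem:link}, and let $n$ and $C$ be given by Lemma~\ref{lem:embed} for $\Pi$, $\Pi^-$, $\rho^0$ and $\Sigma$. None of these depends on $t$.

Let $\nu$ be a rational optimal distribution. For large suitable $t$, divide $\{1,\dots,t\}$ into $n$ equal blocks. Assign a type $\tau_i=(\sigma,\phi)$ to each $i$ so that every block has the proportions $\nu$. Choose $a_i\in\omega(G_F)$ with $\phi\sigma\phi^{-1}=\sigma^{a_i}$. Since $G$ is an $\ell$-group and $\sigma\neq1$, we have $a_i\equiv1\bmod\ell$. Put
\[Z_i=\{((\sigma-1)x,\ (\phi-1)x+x'):x\in M,\ x'\in M^\sigma\}.\]
At a tame prime of type $\tau_i$, evaluation at the inertia generator and the Frobenius element identifies $Z_v(N)$ with $Z_i\cap N^2$. So $\dim(Z_i\cap N^2)-\dim N=c_{\tau_i}(N)$ by Lemma~\ref{lem:local}.

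Let $b$ be a grid matrix, to be specified below. Lift it to a Hermitian matrix over $\bF_\ell[\Pi]$ and apply Lemma~\ref{lem:link}. Sending $(\sigma_i,\phi_i)$ to $\tau_i$ defines a homomorphism $G_{p_i}\to G\leq\Pi^-$. Lemma~\ref{lem:embed} then gives a nonempty union $S$ of blocks and a homomorphism $\rho:G_F\to\Pi$. Let $\pi$ be the Galois group of the maximal pro-$\ell$ extension of $F$ unramified outside $\Sigma$, the $p_i$ with $i\in S$, and the at most $C$ further primes. By the Burnside basis theorem, $\pi$ is generated by the $\sigma_i$ with $i\in S$ and by elements $\gamma_1,\dots,\gamma_{C'}$, where $C'$ depends only on $\Sigma$ and $C$.

In the completed group ring $\bF_\ell[[\pi]]$, the augmentation ideal is generated as a left ideal by the $\sigma_j-1$ and the $\gamma_l-1$. Expanding $\phi_i-1$ in these generators, we find $\alpha_{ij},\alpha'_{il}\in\bF_\ell[[\pi]]$ such that
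\begin{equation}\label{eq:fox}
x(\phi_i)=\sum_{j\in S}\alpha_{ij}x(\sigma_j)+\sum_l\alpha'_{il}x(\gamma_l)\qquad(i\in S)
\end{equation}
for every cocycle $x$ of $\pi$ with values in a finite $\bF_\ell[\pi]$-module.

Taking $x=\xi_j$ shows that $\rho^0(\alpha)$ differs from $(\xi_j(\phi_i))_{i,j\in S}$ by the product of an $|S|\times C'$ matrix and a $C'\times|S|$ matrix over $\bF_\ell[\Pi]$. There are $\exp(O(t))$ such products. Moreover, $\rho(\alpha)\equiv\rho^0(\alpha)\bmod\cI$ after mapping to $\cR$. Hence the image $a$ of $\rho(\alpha)$ satisfies
\[a\in b|_{S\times S}+\cE_S+\Mat_S(\cI),\]
where $\cE_S$ is independent of $b$ and $\log|\cE_S|=O(t)$. There are fewer than $2^n$ choices of $S$, and each has $|S|\geq t/n$. So for large $t$ we can choose $b$ such that the conclusion of Lemma~\ref{lem:random} holds for all the $b|_{S\times S}$ at once. The constant $\beta$ of that lemma is $\kappa|S|$.

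Let $y$ be the resulting point, and let $\rho_y:G_F\to G$ be the evaluation of $\rho$ at $y$. It is onto, because the image of $\rho$ contains $\Pi^-$. So it defines a $G/H$-extension $K/F$ with $t_\ell(K/F)\geq|S|$. A cocycle $x$ representing a class of $H^1_{\rm ur}(F,M)$ factors through $\pi$, since $M\rtimes G$ is an $\ell$-group. If $x$ vanishes at all the $\gamma_l$, then it is determined by $(x(\sigma_i),x(\phi_i))_{i\in S}$, and this tuple lies in $\Sol(a(y))$ by \eqref{eq:fox}. Therefore
\[\rk_\ell\Cl(K)\leq mC'+\kappa|S|+(2m^2+h+1)\lceil\epsilon|S|\rceil.\]
Let $t\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{Appendix: Values of the constant}\label{sec:4}

This section justifies the examples in the introduction.

\subsection{Pairs that are not divisible}

\begin{proposition}
Let $q\geq5$ be prime, and let $\ell$ be odd with $\operatorname{ord}_\ell(q+1)=1$. Let $G=\mathrm{PSL}_2(\bF_q)$, and let $H$ be a subgroup that is intransitive on $\bP^1(\bF_q)$. Then $\kappa_\ell(G/H)\geq1$, and every $G/H$-extension satisfies $\rk_\ell\Cl(K)\geq t_\ell(K/F)-[K:\bQ]-m+1$.
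\end{proposition}

\begin{proof}
Choose a primitive $H$-invariant vector $f\in\bZ[\bP^1(\bF_q)]$ whose coefficients sum to zero. It defines a map $\bZ[G/H]\to\bZ[\bP^1(\bF_q)]$. Let $N$ be the kernel of the reduction of this map modulo $\ell$. Pick a point $x$ with $f(x)\not\equiv0\bmod\ell$. Summing the translates of $f$ under the unipotent group fixing $x$ gives $-f(x)\mathbf 1$ modulo $\ell$, where $\mathbf 1$ is the all-ones vector. So $\mathbf 1\in M/N$.

Let $I\trianglelefteq D\leq G$, with $D/I$ cyclic and $|I|$ divisible by $\ell$. Point stabilizers have order prime to $\ell$, so every $I$-orbit on $\bP^1(\bF_q)$ has size divisible by $\ell$. Given an element of $(M/N)^I$, lift it to an $I$-invariant integer vector, divide its coefficient sum by $\ell$, and reduce modulo $\ell$. This is a well-defined $D$-invariant functional. It kills the image of $M^I$ and takes the value $(q+1)/\ell\neq0$ on $\mathbf 1$. So the cokernel of $M^I\to(M/N)^I$ has nonzero coinvariants under $D/I$, and hence nonzero invariants. Thus $c_\tau(N)\geq1$ for all types, and $c_v(N)\geq1$ for all primes counted by $t_\ell$. Now apply Theorem~\ref{thm:1}.
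\end{proof}

If $H$ is cyclic of order $(q+1)/2$, then $\ell\nmid m$. The example of degree $10$ has $q=5$, $\ell=3$ and $H\simeq S_3$.

\subsection{Galois extensions}

\begin{proposition}
If $G$ is a nontrivial $\ell$-group with generator rank $d$, then $\kappa_\ell(G/1)\geq d-1$.
\end{proposition}

\begin{proof}
Take $N=J^2$, where $J$ is the augmentation ideal. Then $J/J^2\subseteq(M/N)^G$ has dimension $d$. For $\sigma\neq1$ we have $M^\sigma\subseteq(\sigma-1)M$, whose image in $M/N$ has dimension at most $1$.
\end{proof}

\subsection{Symmetric groups}

\begin{proposition}
If $\ell<n$, then $\kappa_\ell(S_n/S_{n-1})=0$.
\end{proposition}

\begin{proof}
The only nonzero proper submodules of $M$ are the constants and the vectors with sum zero. An $\ell$-cycle $\sigma$ has a fixed point, and this makes $M^\sigma\to(M/N)^\sigma$ onto in both cases. So $c_{(\sigma,1)}(N)=0$ for all $N$.
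\end{proof}

\subsection{Towers of fields}

Let $G$ be the $n$-fold iterated wreath product of $\bZ/\ell$, acting on $G/H=\bF_\ell^n$. It is generated by $\sigma_0,\dots,\sigma_{n-1}$, where $\sigma_i$ adds $1$ to the coordinate $x_i$ if $x_0=\dots=x_{i-1}=0$, and otherwise does nothing. Every $G/H$-extension is a tower of $n$ cyclic extensions of degree $\ell$.

\begin{proposition}
For this pair, $\kappa_\ell(G/H)=1/n$.
\end{proposition}

\begin{proof}
The lower bound follows from \cite[Corollary 1.5]{Martin} and Theorem~\ref{thm:2}. For the upper bound, view $M$ as the space of functions on $\bF_\ell^n$. Give the monomial $\prod_ix_i^{e_i}$, with $0\leq e_i<\ell$, the weight $\sum_ie_i\ell^i$. The indicator function of $x_0=\dots=x_{i-1}=0$ has leading weight $\ell^i-1$. So $\sigma_i-1$ sends the monomial of weight $j$ to a function of leading weight $j-1$ if $\operatorname{ord}_\ell(j)=i$, and to zero otherwise. The submodules of $M$ are therefore the spans $N_j$ of the monomials of weight less than $j$. By the snake lemma,
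\[c_{(\sigma_i,1)}(N_j)=\dim\frac{N_j\cap(\sigma_i-1)M}{(\sigma_i-1)N_j},\]
which is $1$ if $\operatorname{ord}_\ell(j)=i$ and $0$ otherwise. The uniform distribution on the types $(\sigma_i,1)$ gives $\kappa_\ell\leq1/n$.
\end{proof}

Together with Theorem~\ref{thm:3} and \cite[Corollary 1.5]{Martin}, this proves Corollary~\ref{cor:tower}. For $n=\ell=2$, the optimal constant for quartic $D_4$-fields over $\bQ$ is $1/2$.

\end{document}
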